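# The cube-root law for pricing against a privately learning buyer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller posts prices for $T$ items described by $d$ features and sees only purchase decisions. The buyer learns her own preferences from private signals, under a prior and a signal structure that the seller does not know. She is forward-looking, with effective horizon $H$, so she may refuse in order to mislead the seller or buy in order to experiment. We show that the minimax regret is
$$\tilde\Theta\big((HdST)^{1/3}+Hd\big),$$
where $S$ bounds her cumulative posterior variance. The rate is tight in all four parameters. If she observes the payoffs of her own purchases, it becomes $\tilde\Theta((Hd^2T)^{1/3}+Hd)$, and one deterministic policy attains this for every prior and outcome distribution. If the seller must also learn whether service is worth its cost, the rate is $\tilde\Theta(\sqrt{ST}+Hd)$. For a myopic buyer, randomly flipped decisions cost only logarithmic factors.

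## 1. Introduction

How much does a seller lose because he cannot see what his customer is learning?

### Previous results

Du, Lu, Wang, Wang, Yan and Yang [1] study this question for LLM services. Their buyer is myopic, has one type of task, and observes Bernoulli outcomes. Her prior is known to the seller and has a density bounded above and below. They prove minimax regret $\Theta(T^{1/3})$ when service is always profitable, and $\Theta(\sqrt T)$ otherwise. Their algorithms recover her exact success count. They leave three problems open: multi-valued outcomes, random purchase decisions, and forward-looking buyers.

Paes Leme, Sivan, Teng and Worah [2] consider a myopic buyer whose scalar value moves by at most $\epsilon$ per round. The optimal loss per round is $\tilde\Theta(\epsilon^{2/3})$ for martingales and $\tilde\Theta(\epsilon^{1/2})$ for adversarial movement. Feng and Rezaeimoghadam [3] study contextual pricing with a non-stationary linear valuation. A bound on movement alone cannot explain the rate $T^{1/3}$: a learner's value eventually moves by about $1/T$ per round, for which the adversarial rate is $\sqrt T$.

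More is known when preferences are fixed.

- For a myopic buyer with linear values, regret $O(d\log\log T+d\log d)$ is achievable [4].
- For a forward-looking buyer with a scalar value, regret is $\Omega(H)$ [5]. Posted prices achieve $O(\log T+H\log H)$ [6], and menus achieve $O(H)$ [7].
- For a forward-looking buyer with contexts, the bound $\tilde O(T^{2/3})$ [8] was improved to $O(\log^2T)$ for fixed $d$ and $H$ [9].

For strategic buyers with evolving values, dynamic mechanism design assumes a known value process [10], and simple pricing schemes give constant-factor approximations [11].

### What is new

We determine the minimax regret, up to logarithms, when contexts, arbitrary private learning and strategic behavior occur together. To our knowledge, no prior-independent sublinear regret bound was known for this problem. The results also give no-regret policies for all three open problems of [1].

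Patience turns out to be more expensive when the buyer learns. With a fixed value it costs an additive $\tilde\Theta(H)$. With private learning it also multiplies the regret by $H^{1/3}$.

Our policy does not model how the buyer's belief moves. It maintains a log-concave density on the *fixed* preference vector and satisfies one inequality along every history. Conditioning that inequality on the buyer's information turns it into a statement about her moving belief, with an error controlled by her posterior variance.

We borrow log-concave density updates from [12], alternating batches from [6], regression potentials and determinant doubling from [13, 14], and inverse-gap exploration from [15]. The lower bound builds on the trade-off between information rent and lost sales used in [5, 7].

## 2. Model and results

An *environment* is a joint distribution of a vector $\theta\in\mathbb R^d$ and a sequence $(x_t,c_t,N_t,Y_t)_{t\le T}$, all drawn before play. We assume
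$$\|\theta\|^2\le d,\qquad \|x_t\|\le1,\qquad c_t\in[0,1],\qquad f_t:=\langle x_t,\theta\rangle\in[0,1].$$
The *news* $N_t$ and the *experience* $Y_t$ are arbitrary signals. No independence is assumed. Round $t$ runs as follows.

1. Both parties see the context $x_t$ and the serving cost $c_t$. The buyer privately sees $N_t$.
2. The seller posts $p_t\in[0,1]$.
3. The buyer publicly chooses $a_t\in\{0,1\}$. If $a_t=1$, she pays $p_t$ and privately sees $Y_t$.

The seller commits to a possibly randomized policy. The buyer knows the policy and the environment. Let $\mathcal F_t$ be her information when she acts, including her own coins, and put
$$m_t=\mathbb E[\theta\mid\mathcal F_t],\qquad v_t=\langle x_t,m_t\rangle,\qquad \sigma_t^2=\operatorname{Var}(f_t\mid\mathcal F_t).$$
Her discount factor is $\gamma\in[0,1)$, and $H=1/(1-\gamma)$. She *best responds*: in every round, almost surely, her continuation strategy maximizes
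$$U_t=\mathbb E\Big[\sum_{s\ge t}\gamma^{s-t}a_s(f_s-p_s)\,\Big|\,\mathcal F_t\Big].$$
The case $H=1$ is the myopic buyer. Our bounds hold for every best response.

We use two notions of regret:
$$\mathrm{Reg}=\mathbb E\sum_t\big[(v_t-c_t)_+-a_t(p_t-c_t)\big],\qquad
\mathrm{Reg}^\star=\mathbb E\sum_t\big[(f_t-c_t)_+-a_t(p_t-c_t)\big].$$
The first benchmark reads the buyer's current belief along the realized history. The second is the first-best surplus. The two regrets coincide in the *always-service* case, where $c_t\le f_t$ almost surely.

An environment has *uncertainty at most $S$* if $\mathbb E\sum_ta_t\sigma_t^2\le S$ whatever the parties do. Every environment has uncertainty at most $T$.

It is an *experience-good environment* if $Y_t$ includes a payoff $y_t\in[0,1]$ whose conditional mean is $f_t$, given $\theta$, the variables of earlier rounds, and $(x_t,c_t,N_t)$. The model of [1] is an example with $d=1$.

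Throughout, $T\ge2$, $0\le S\le T$ and $Hd\le T$. Regret is already linear when $Hd=T$. The symbol $\lesssim$ hides absolute constants, and tildes hide powers of $\log T$.

**Theorem 1 (cube-root law).** There is a deterministic policy, depending only on $(d,H,S,T)$, such that in every environment with uncertainty at most $S$,
$$\mathrm{Reg}\lesssim (HdST\log^2T)^{1/3}+Hd\log^2T.$$
For every policy there is such an environment, with zero costs, in which
$$\mathrm{Reg}\gtrsim (HdST)^{1/3}+Hd.$$

**Theorem 2 (experience goods).** Every experience-good environment has uncertainty at most $3d\ln T$. Over these environments, the minimax value of $\mathrm{Reg}$ is $\tilde\Theta((Hd^2T)^{1/3}+Hd)$.

In particular:

| The buyer | Minimax regret, up to logarithms |
|---|---|
| knows the value of the current item | $Hd$ |
| sees her own payoffs, and possibly other signals | $(Hd^2T)^{1/3}+Hd$ |
| has arbitrary private information | $(Hd)^{1/3}T^{2/3}$ |

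**Theorem 3 (learning whether to serve).** With arbitrary costs and uncertainty at most $S$, the minimax value of $\mathrm{Reg}^\star$ is $\tilde\Theta(\sqrt{ST}+Hd)$. For experience goods it is $\tilde\Theta(\sqrt{dT}+Hd)$.

**Theorem 4 (random decisions).** Let $H=1$ and $c_t=0$. Suppose each intended decision $\mathbf 1\{p_t\le v_t\}$ is flipped independently with a fixed, known probability $\xi\in(0,1/2)$. With uncertainty at most $S$, the minimax value of
$$\mathbb E\sum_t\big(v_t-p_t\mathbf 1\{p_t\le v_t\}\big)$$
is $\tilde\Theta((dST)^{1/3}+d)$. The constants depend on $\xi$.

A seller who knew $v_t$ would earn $\max\{(1-\xi)v_t,\xi\}$ from this noisy buyer. So Theorem 4 also bounds the actual revenue shortfall whenever values are at least $\xi/(1-\xi)$.

**Scope.** These theorems are worst-case over priors, with expectations taken under the buyer's own prior. The bounds of [1] hold for each fixed $\theta$ and have no logarithmic loss. Section 8 gives a fixed-$\theta$ guarantee for our policy against myopic buyers. Our lower bound uses occasional private news, and we do not claim it for the pure Bernoulli model. We do not analyze running time, and the policy for Theorem 4 is not efficient.

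## 3. Tools

Let $\Gamma=3d\ln T$, so that $\Gamma\ge d\ln(1+T^2)\ge d$. For $\tau>0$, define the Huber function
$$\rho(u)=\begin{cases}u^2/(2\tau),&|u|\le\tau,\\ |u|-\tau/2,&|u|>\tau.\end{cases}$$
It is convex and satisfies
$$\frac{u^2}{2(\tau+|u|)}\le\rho(u)\le|u|,\qquad \rho(u+z)\le\rho(u)+\rho'(u)z+\frac{z^2}{2\tau}.\tag{1}$$

We use two published facts.

- A centered log-concave real variable $u$ with standard deviation $\omega>0$ has density at most $1/\omega$, and $\Pr(|u|>r\omega)\le e^{1-r}$ for all $r\ge0$ [16, §5].
- If the density of $w$ is the standard Gaussian density times a log-concave function, then $\langle x,w\rangle$ is log-concave with variance at most $\|x\|^2$ [17].

**Lemma 5.** Let $u$ be centered and log-concave with standard deviation $\omega$, and let $\kappa=\omega^2/(\tau+\omega)$. Then $\mathbb E\rho(u)\ge\kappa/32$. If $|z|\le L|u|$ and $L\omega\le1/2$, then
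$$\ln\mathbb Ee^z\le\mathbb Ez+22L^2\omega^2.$$

*Proof.* Assume $\omega>0$. The density bound gives $\mathbb E|u|\ge\omega/4$, so the first claim follows from Jensen's inequality and (1). The tail bound gives
$$\mathbb E\big[u^2e^{|u|/(2\omega)}\big]\le e\,\omega^2\int_0^\infty(2r+r^2/2)e^{-r/2}\,dr=16e\,\omega^2\le44\omega^2.$$
Now use $e^z\le1+z+z^2e^{|z|}/2$. ∎

**Lemma 6.** Take at most $T$ functions $\psi_t$, each either affine or an affine function minus $\beta\rho(\cdot-\mu_t)$, where $0<\beta/\tau\le T$. Let $Z=\mathbb E_{w\sim N(0,I)}\exp\sum_t\psi_t(\langle x_t,w\rangle)$. Then for every $w\in\mathbb R^d$,
$$\sum_t\psi_t(\langle x_t,w\rangle)\le\ln Z+\tfrac12(\|w\|^2+\Gamma).$$

*Proof.* Put $G(w)=\sum_t\psi_t(\langle x_t,w\rangle)-\|w\|^2/2$. By (1),
$$G(w+u)\ge G(w)+\langle\nabla G(w),u\rangle-(1+T^2)\|u\|^2/2.$$
Exponentiating and integrating over $u$ gives $Z\ge e^{G(w)}(1+T^2)^{-d/2}$. ∎

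Next, write $\|u\|_V^2=u^\top Vu$ and define
$$V_1=I/T,\qquad V_{t+1}=V_t+a_tx_tx_t^\top,\qquad \ell_t=a_tx_t^\top V_{t+1}^{-1}x_t<1.$$
The matrix determinant lemma gives
$$\sum_t\ell_t\le-\sum_t\ln(1-\ell_t)=\ln\frac{\det V_{T+1}}{\det V_1}\le\Gamma.\tag{2}$$
For any reals $u_t$, let $w_1=0$, $w_{t+1}=w_t+a_tu_tV_{t+1}^{-1}x_t$ and $e_t=\langle x_t,\theta-w_t\rangle$. In round $t$, the potential $\|\theta-w_t\|_{V_t}^2$ changes by $a_t(e_t^2-2u_te_t+u_t^2\ell_t)$. Hence
$$\sum_ta_t(2u_te_t-u_t^2\ell_t-e_t^2)\le d/T.\tag{3}$$

**Proof of the uncertainty bound in Theorem 2.** Take $u_t=y_t-\langle x_t,w_t\rangle$. This is $e_t$ plus conditionally centered noise of variance at most $1/4$. So (3) gives
$$\mathbb E\sum_ta_t(1-\ell_t)e_t^2\le d/T+\Gamma/4.$$
We have both $\sigma_t^2\le\mathbb E[e_t^2\mid\mathcal F_t]$ and $\sigma_t^2\le1/4$. Combining these with weights $1-\ell_t$ and $\ell_t$ gives $\mathbb E\sum_ta_t\sigma_t^2\le d/T+\Gamma/2\le\Gamma$. ∎

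The upper bounds for experience goods therefore follow from those for general $S$.

## 4. The upper bound

### 4.1 The policy

Let $D$ be the least positive integer with $\gamma^DH\le T^{-2}$. Then $D\le\lceil3H\ln T\rceil$, and $D=1$ if $H=1$. Put $\varepsilon_0=10^{-5}$ and
$$R=(D\Gamma ST)^{1/3}+D\Gamma,\qquad h=\frac RT,\qquad \tau=h+\frac SR,\qquad \beta=\frac{\varepsilon_0\Gamma}{R}.\tag{4}$$
We will prove $\mathrm{Reg}\lesssim R$. Always posting the price 1 has regret at most $T$, so assume $R<T$. Since $D\Gamma\tau/h=D\Gamma+D\Gamma ST/R^2\le R$, we have
$$D\beta\le\varepsilon_0,\qquad D\beta\tau\le\varepsilon_0h\le\varepsilon_0,\qquad \tau\ge1/T.\tag{5}$$

Divide time into batches of $D$ rounds. Each round will produce a concave function $\psi_t$. Throughout batch $j$, the seller uses the density
$$\pi(w)\propto\exp\Big(-\tfrac12\|w\|^2+\sum_{s\text{ in batches }j-2,\,j-4,\,\dots}\psi_s(\langle x_s,w\rangle)\Big).$$
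Let $\mu_t$ and $\omega_t\le1$ be the mean and standard deviation of $\langle x_t,w\rangle$ under $\pi$. He computes
$$\kappa_t=\frac{\omega_t^2}{\tau+\omega_t},\qquad q_t=\mu_t-h-\frac{\kappa_t}{256},$$
and posts
$$p_t=\big(\min\{1,\max\{c_t,q_t\}\}-b_t\big)_+.$$
For Theorem 1, $b_t=0$. For later use we allow the $b_t\ge0$ to be public random discounts, drawn independently of everything else.

Each round has one of three types.

- **Up:** $q_t\le1$ and $a_t=1$. Set $\psi_t(z)=\beta[2(z-\mu_t)-\rho(z-\mu_t)]$ and $g_t=\beta\kappa_t/64$.
- **Down:** either $q_t>1$, or $a_t=0$ and $q_t\ge c_t$. Set $\psi_t(z)=\dfrac{\varepsilon_0(q_t-z)}{D(\tau+\omega_t)}$ and $g_t=\beta/2048$.
- **Idle:** $a_t=0$ and $q_t<c_t$. Set $\psi_t=0$ and $g_t=0$.

Thus a sale moves the density slightly upward and concentrates it, while a refusal pushes it down. The numbers $g_t$ are used only in the analysis.

### 4.2 An inequality on every history

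**Lemma 7.** For every history, every $n\le T$ and every $w\in\mathbb R^d$,
$$\sum_{t\le n}\big[\psi_t(\langle x_t,w\rangle)+g_t\big]\le\|w\|^2+\Gamma.$$

*Proof.* We claim that in every round
$$\ln\mathbb E_{w\sim\pi}\,e^{D\psi_t(\langle x_t,w\rangle)}\le-Dg_t.\tag{6}$$
This is trivial in an idle round.

In an up round, apply Lemma 5 with $L=3D\beta$. By (5), the left side of (6) is at most
$$-D\beta\kappa_t\Big(\frac1{32}-198D\beta(\tau+\omega_t)\Big)\le-\frac{D\beta\kappa_t}{64}.$$

In a down round, apply Lemma 5 to $-L(\langle x_t,w\rangle-\mu_t)$ with $L=\varepsilon_0/(\tau+\omega_t)$. The left side of (6) is at most
$$-L(h+\kappa_t/256)+22\varepsilon_0L\kappa_t\le-L(h+\kappa_t/512).$$
If $\omega_t\le\tau$, then $Lh\ge\varepsilon_0h/(2\tau)\ge D\beta/2$. Otherwise $L\kappa_t/512\ge\varepsilon_0/2048\ge D\beta/2048$. This proves (6).

By Hölder's inequality and (6), a full or partial batch multiplies the normalizing constant of its density by at most $\exp(-\sum g_t)$, where the sum is over that batch. Apply Lemma 6 separately to the odd and the even batches, and add. ∎

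### 4.3 The buyer's incentives

Decisions made from round $t$ onward do not affect the prices in rounds $t,\dots,t+D-1$. All later rounds together are worth at most $\gamma^DH\le T^{-2}$ to the buyer at time $t$.

**Lemma 8.** Almost surely, $a_t=0$ implies $v_t\le p_t+T^{-2}$.

*Proof.* Instead of refusing, she could buy, ignore $Y_t$, act in the next $D-1$ rounds as she would have done, and then stop buying. This gains $v_t-p_t$ and forgoes at most $T^{-2}$. ∎

The converse fails, because she may pay well above $v_t$ to obtain information. Delay does not remove this motive. We therefore bound the overpayments $o_t=a_t(p_t-v_t)_+$ in aggregate.

**Lemma 9.** $\mathbb E\sum_to_t\lesssim R$.

*Proof.* **Step 1: total movement of her belief.** Let $Q_r=\mathbb E\|m_{r+1}-m_r\|_{V_{r+1}}^2$ for $1\le r<T$. The matrix $V_{r+1}$ is $\mathcal F_r$-measurable, so orthogonality gives
$$Q_r+\mathbb E\|\theta-m_{r+1}\|_{V_{r+1}}^2=\mathbb E\|\theta-m_r\|_{V_{r+1}}^2=\mathbb E\|\theta-m_r\|_{V_r}^2+\mathbb E[a_r\sigma_r^2].$$
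Therefore $\sum_rQ_r\le S+d/T\le S+1$.

**Step 2: overpayment must be justified by movement.** For $t\le s<t+D$ with $s\le T$, let $m_{t,s}$ be the conditional mean of $\theta$ given $\mathcal F_t$ and $(x_r,c_r,b_r)_{r\le s}$. This information determines $p_s$. Put $\Delta_{t,s}=m_s-m_{t,s}$.

From round $t$, the buyer could buy in these rounds exactly when $\langle x_s,m_{t,s}\rangle\ge p_s$, and then stop. This earns $\sum_s\gamma^{s-t}\mathbb E(\langle x_s,m_{t,s}\rangle-p_s)_+$. Her actual expected payoff in round $s$ is $\mathbb E[a_s(v_s-p_s)_+-o_s]$. Optimality therefore gives
$$\sum_s\gamma^{s-t}\,\mathbb Eo_s\le T^{-2}+\sum_s\gamma^{s-t}\,\mathbb E\big[a_s|\langle x_s,\Delta_{t,s}\rangle|\big].$$
Sum these inequalities over $t$, with weight 1 for $t=1$ and weight $1-\gamma$ otherwise. Let $W_{t,s}$ be the resulting coefficient of the pair $(t,s)$. For each $s$, the sum $\sum_tW_{t,s}$ equals 1 or $1-\gamma^D$, so it lies in $[1/2,1]$. Thus
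$$\tfrac12\,\mathbb E\sum_so_s\le1+\sum_{t,s}W_{t,s}\,\mathbb E\big[a_s|\langle x_s,\Delta_{t,s}\rangle|\big].\tag{7}$$

**Step 3: summation.** Call round $s$ *unstable* if $\det V_{s+1}>2\det V_{s+1-D}$, where $V_r=V_1$ for $r\le1$. By (2), the logarithms of these determinant ratios sum to at most $D\Gamma$. So at most $2D\Gamma$ rounds are unstable. Each contributes at most 1 to the sum in (7).

In a stable round, the eigenvalues of $V_t^{-1}V_{s+1}$ are at least 1 and have product at most 2. Hence $V_{s+1}\preceq2V_t$, and
$$a_s|\langle x_s,\Delta_{t,s}\rangle|\le\sqrt{2\ell_s}\,\|\Delta_{t,s}\|_{V_t}.$$
By orthogonality of martingale increments,
$$\mathbb E\|\Delta_{t,s}\|_{V_t}^2\le\mathbb E\|m_s-m_t\|_{V_t}^2\le\sum_{s-D<r<s}Q_r.$$
Cauchy–Schwarz and (2) now bound the right side of (7) by $1+2D\Gamma+\sqrt{2D\Gamma(S+1)}$. This is $O(R)$, because $D\Gamma S\le R^3/T\le R^2$. ∎

### 4.4 Proof of the upper bound in Theorem 1

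Let $r_t=(v_t-c_t)_+-a_t(p_t-c_t)$. Note that $\psi_t$, $g_t$ and the type of the round are $\mathcal F_t$-measurable.

*Up rounds.* The function $2u-|u|=u_+-3(-u)_+$ is 3-Lipschitz. Since $\rho(u)\le|u|$ and $\mu_t-q_t=h+\kappa_t/256$,
$$\psi_t(v_t)+g_t\ge\beta\big[(v_t-q_t)_+-3(q_t-v_t)_+-3h\big].\tag{8}$$
Here $p_t\ge\max\{c_t,q_t\}-b_t$. This gives $(q_t-v_t)_+\le o_t+b_t$ and $r_t\le(v_t-q_t)_++b_t$. By (1),
$$\mathbb E[\psi_t(f_t)\mid\mathcal F_t]\ge\psi_t(v_t)-\beta\sigma_t^2/(2\tau).$$

*Down rounds.* Either $q_t>1$ or Lemma 8 applies, so $v_t\le q_t+T^{-2}$. Hence $\mathbb E[\psi_t(f_t)\mid\mathcal F_t]=\psi_t(v_t)\ge-1/T$. Also $r_t\le1+b_t$.

*Idle rounds.* Here $p_t\le c_t$, so Lemma 8 gives $r_t\le T^{-2}$.

Let $n_\downarrow$ be the number of down rounds. Put $w=\theta$ in Lemma 7, take expectations, and divide by $\beta$:
$$\mathbb E\sum_{t\text{ up}}(v_t-q_t)_++\frac{\mathbb En_\downarrow}{2048}\le\frac{2\Gamma+1}{\beta}+3hT+\frac S{2\tau}+3\,\mathbb E\sum_t(o_t+b_t).$$
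By (4), the first three terms on the right are $O(R)$. With Lemma 9 and the bounds on $r_t$, we obtain
$$\max\{\mathrm{Reg},\ \mathbb En_\downarrow\}\lesssim R+\mathbb E\sum_tb_t.\tag{9}$$
Taking $b_t=0$ completes the proof. ∎

## 5. The lower bounds

Fix any policy and any best response. Let $n=\lfloor T/d\rfloor$ and $k=\lceil H/2\rceil$. Then $k\le\min\{H,n\}$, and $\gamma^j\ge1/2$ for $0\le j<k$.

Use $d$ consecutive blocks of $n$ rounds. In block $i$, the context is the $i$-th standard basis vector. Any leftover contexts are zero. Costs are zero, and every coordinate of $\theta$ will be at least $1/4$.

The buyer can always stop buying, so $U_t\ge0$. Also $\mathbb E[a_t(f_t-p_t)]=\mathbb EU_t-\gamma\,\mathbb EU_{t+1}$, with $U_{T+1}=0$. Her total undiscounted expected surplus is therefore at least $H^{-1}\sum_t\mathbb EU_t$. Regret is this surplus plus the value of the unsold items, so
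$$\mathrm{Reg}\ge\frac1H\sum_t\mathbb EU_t+\frac14\,\mathbb E[\text{number of refusals within blocks}].\tag{10}$$

### 5.1 The term $Hd$

Let the $\theta_i$ be independent and uniform on $\{1/2,1\}$. The news reveals $\theta_i$ in the first round of block $i$, and $y_t=f_t$. This is an experience-good environment with uncertainty zero.

Consider a block starting at round $t$. Let $r$ be the expected number of refusals in its first $k$ rounds. If $r\ge k/4$, the block contributes at least $k/16$ to (10).

Otherwise, the low type makes at least $k-2r\ge k/2$ purchases in these rounds in expectation. The high type can imitate her forever, gaining an extra $1/2$ per purchase within the block. The high type has probability $1/2$, and the discount factors in these rounds are at least $1/2$. So $\mathbb EU_t\ge k/16$.

Since $\mathbb EU_{s+1}\ge\mathbb EU_s-1$, the block contributes at least
$$\frac1H\sum_{0\le j<k}(k/16-j)_+\ge\frac{k^2}{512H}.$$
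In both cases the contribution is $\Omega(H)$. Summing over blocks gives $\mathrm{Reg}\gtrsim Hd$.

### 5.2 The cube-root term

The buyer will receive rare news at unpredictable times, so in every round she can pretend to have just received bad news. The seller must either concede a rent in every round, or lose about $H$ sales whenever the bad news is real.

Assume $S>0$ and set
$$\epsilon=\frac1{256}\sqrt{S/T},\qquad \alpha=\Big(\frac H{n\epsilon}\Big)^{1/3},\qquad \lambda=\frac1{128n\alpha^2},\qquad J=\frac{\epsilon\alpha}4.$$
If $\alpha>1/2$, then $\sqrt{ST}\lesssim Hd$, so $(HdST)^{1/3}\lesssim Hd$ and §5.1 suffices. Assume $\alpha\le1/2$. Then
$$H/n=\epsilon\alpha^3\le\alpha^2/512,\qquad \lambda H=J/32\le1/4.\tag{11}$$

**The environment.** Let $\theta_i=1/2+\epsilon\zeta_i$, where the $\zeta_i$ are independent uniform signs. In each round of block $i$, independently given $\theta$, there is no news with probability $1-\lambda$. Otherwise the news is a sign with mean $\alpha\zeta_i$. The uncertainty is at most $T\epsilon^2\le S$.

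For Theorem 1, experiences are uninformative. For Theorem 2, take $S=d$ and let experiences be conditionally independent Bernoulli$(\theta_i)$ variables. An experience is then equivalent to a sign with mean $2\epsilon\zeta_i$, and $\epsilon^2\le1/(256n)$.

Observing a sign $\varsigma$ with mean $a\zeta_i$, where $0\le a\le1/2$, changes the posterior mean $z$ of $\zeta_i$ by
$$\frac{a\varsigma(1-z^2)}{1+a\varsigma z}.\tag{12}$$
This has absolute value at most $2a$. So in both versions, each posterior mean is a martingale whose conditional variance per round is at most $4\lambda\alpha^2+1/(16n)\le1/(8n)$. In particular, $\mathbb Ez^2\le1/8$ at all times, and
$$\mathbb E\big[|\langle x_s,m_s-m_t\rangle|\ \big|\ \mathcal F_t\big]\le\epsilon\sqrt{(s-t)/(8n)}\qquad(s\ge t).\tag{13}$$

**Imitation.** Consider a round $t$ whose *window* $\{t,\dots,t+k-1\}$ lies within one block. By (11), there are at least $T/4$ such rounds.

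Let $\mathcal G_t$ be the buyer's information in round $t$, including $p_t$ but excluding $N_t$. Let $z$ be the posterior mean of the current block's sign given $\mathcal G_t$. Let $B_t\in\mathcal G_t$ be the event that $z^2\le1/2$ and no news arrived in the previous $k-1$ rounds. Markov's inequality and (11) give $\Pr(B_t)\ge1/2$.

Fix a realization of $\mathcal G_t$ in $B_t$. Let $\iota$ be its extension by no news, and let $\iota'$ be its extension by the news $-1$. Their conditional probabilities are at least $1/2$ and $\lambda/4$, respectively. By (12), $m_t(\iota)-m_t(\iota')$ is at least $J$ in the current coordinate and is zero in the others. Let $r$ be the expected number of refusals in the window, given $\iota'$.

The histories $\iota$ and $\iota'$ look the same to the seller. A buyer at $\iota$ can therefore simulate the buyer at $\iota'$, using fictitious signals drawn from the conditional law given $\iota'$. The resulting prices and decisions have the same law as after $\iota'$, and are independent of the true $\theta$. Hence
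$$U_t(\iota)\ge U_t(\iota')+\mathbb E\Big[\sum_{s\ge t}\gamma^{s-t}a_s\langle x_s,m_t(\iota)-m_s\rangle\ \Big|\ \iota'\Big].$$
Use $U_t(\iota')\ge0$, the bound (13), and $\sum_j\gamma^j\sqrt j\le H^{3/2}$. Together with (11), they give
$$U_t(\iota)\ge\frac J2(k-r)-\frac{\epsilon H^{3/2}}{\sqrt{8n}}\ge\frac J2(k-r)-\frac{Jk}8.\tag{14}$$

**Summation.** The windows of distinct rounds at which $B_t$ holds and news arrives are disjoint. So in (10) we may assign to round $t$, on the event $B_t$, a conditional contribution of at least
$$\frac{U_t(\iota)}{2H}+\frac{\lambda r}{16}.$$
If $r\ge k/2$, the second term is at least $\lambda H/64=J/2048$. Otherwise (14) shows that the first term is at least $J/32$. Therefore
$$\mathrm{Reg}\gtrsim TJ\gtrsim T(H\epsilon^2/n)^{1/3}\gtrsim(HdST)^{1/3}.$$
This completes the proofs of Theorems 1 and 2. ∎

## 6. Proof of Theorem 3

**Lower bound.** The term $Hd$ follows from §5.1. For the other term, use either environment of §5.2 with no news and $c_t=1/2$. No condition on $\alpha$ is then needed.

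The buyer's expected surplus is nonnegative, so expected profit is at most $\sum_t\mathbb E(v_t-c_t)_+$. Within blocks, each term equals $\epsilon\,\mathbb E|z|/2\le\epsilon/4$, whereas $\mathbb E(f_t-c_t)_+=\epsilon/2$. Thus $\mathrm{Reg}^\star\gtrsim T\epsilon\gtrsim\sqrt{ST}$.

**Upper bound.** Note that $R\lesssim\sqrt{ST}+D\Gamma$, so we may again assume $R<T$. Let $\eta=\max\{\sqrt{S/T},1/T\}$. Run the policy of §4 with independent discounts $b_t\in[\eta,2]$ such that
$$\Pr(b_t\ge u)=\eta/u\qquad(\eta\le u\le2).$$
Then $\mathbb Eb_t\lesssim\eta\log T$. By (9), both $\mathrm{Reg}$ and $\mathbb En_\downarrow$ are at most $\tilde O(\sqrt{ST}+Hd)$.

It remains to bound $\mathrm{Reg}^\star-\mathrm{Reg}=\sum_t\mathbb EX_t$, where
$$X_t=\mathbb E[(f_t-c_t)_+\mid\mathcal F_t]-(v_t-c_t)_+.$$
We have $0\le X_t\le\min\{\sigma_t,v_t\}$. So rounds with a purchase contribute at most $\sqrt{ST}$, down rounds at most $\mathbb En_\downarrow$, and rounds with $v_t\le T^{-2}$ at most 1.

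Every other round lies in the event $\{q_t<c_t,\ v_t>T^{-2}\}$. This event, $v_t$ and $\sigma_t$ are determined before $b_t$ is drawn. Put $G_t=(c_t-v_t)_+$. Then
$$X_t\le\mathbb E\big[(|f_t-v_t|-G_t)_+\mid\mathcal F_t\big]\le\eta+\frac{\sigma_t^2}{4(G_t+\eta)}.$$
On the event above, $b_t\ge G_t+\eta$ implies $p_t\le(v_t-\eta)_+<v_t-T^{-2}$, so the buyer buys by Lemma 8. This has conditional probability $\eta/(G_t+\eta)$. These rounds therefore contribute at most
$$\eta T+\frac1{4\eta}\,\mathbb E\sum_ta_t\sigma_t^2\lesssim\sqrt{ST}+1.\qquad∎$$

## 7. Proof of Theorem 4

In the environments used for Theorem 1, the buyer's beliefs do not depend on play. A seller without noise could simulate the flips, so the lower bound carries over.

For the upper bound, we first obtain an estimate of $v_t$ that is accurate on average. This alone does not prevent frequent refusals. We then show that the whole value sequence has a short approximate description, and aggregate over descriptions.

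In this section, constants may depend on $\xi$. Let $\chi=1-2\xi$. Take $R,h,\tau$ from (4) with $D=1$, and assume $R<T$. Rounds with $x_t=0$ have no loss and are skipped. Write $\mathbb E_t$ and $\Pr_t$ for averages over round $t$'s coins, including the flip. Every round has a purchase with conditional probability at least $\xi$, so
$$\mathbb E\sum_t\sigma_t^2\le S/\xi.\tag{15}$$

**Step 1: an estimate from few probes.** Let $K=10^5/\chi^2$, and now set $\beta=\Gamma/(2KR)$. Define $\mu_t,\omega_t,\kappa_t$ as in §4, using a single density built from all earlier $\psi_s$, defined below. Let $\bar\mu_t$ be $\mu_t$ clipped to $[0,1]$.

With probability $\phi_t=K\beta(\tau+\omega_t)$, round $t$ is a *probe*, and the seller posts $\bar\mu_t$. We have $\phi_t\le1$ because $\Gamma\tau/R\le h<1$ and $\Gamma\le R$. Let $I_t$ indicate a probe. Set $\varsigma_t=(2a_t-1)/\chi$ if $\mu_t\in[0,1]$, and $\varsigma_t=\operatorname{sign}(\bar\mu_t-\mu_t)$ otherwise. Define
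$$\psi_t(z)=\beta\big[2I_t\varsigma_t(z-\mu_t)/\phi_t-\rho(z-\mu_t)\big].$$

Apply Lemma 5 with $L=\beta(1+2I_t/(\chi\phi_t))$. Here $L\omega_t\le\beta+2/(\chi K)\le1/2$ and $\mathbb E_tL^2\le10\beta^2/(\chi^2\phi_t)$. So the expected change in the log normalizing constant is at most
$$-\frac{\beta\kappa_t}{32}+\frac{220\beta\kappa_t}{\chi^2K}\le-\frac{\beta\kappa_t}{64}.$$
Also $\mathbb E_t[I_t\varsigma_t/\phi_t]\,(v_t-\mu_t)=|v_t-\mu_t|$. Hence (1) gives
$$\mathbb E\psi_t(f_t)\ge\beta\,\mathbb E\big[|v_t-\mu_t|-\sigma_t^2/(2\tau)\big].$$
Lemma 6 at $w=\theta$ and (15) now yield
$$\mathbb E\sum_t\big(|v_t-\bar\mu_t|+\kappa_t\big)\lesssim R.\tag{16}$$
Since $\omega_t\le\tau+\kappa_t$, we have $\phi_t\le h+\kappa_t$. So the expected number of probes is $O(R)$.

**Step 2: a short description of the values.** Use $V_t$ and $\ell_t$ from §3, with every $a_t$ replaced by 1. Put $\lambda=(S+d/T)/R$ and $\delta_t=\sqrt{\lambda\ell_t}$. By (2), $\sum_t\delta_t\le\sqrt{T\lambda\Gamma}\lesssim R$.

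An integer sequence $(k_t)$ defines vectors $w_t$ as in §3, with $u_t=k_t\delta_t/\ell_t$. Its *forecast* $\hat v_t$ is
$$\langle x_t,w_{t+1}\rangle=\langle x_t,w_t\rangle+k_t\delta_t,$$
clipped to $[0,1]$. The seller can compute the forecast of any sequence.

Define the *true sequence* recursively: $k_t^*$ is $(v_t-\langle x_t,w_t\rangle)/\delta_t$ rounded toward zero. Its forecast is always within $\delta_t$ of $v_t$.

Write $v_t-\langle x_t,w_t\rangle=k_t^*\delta_t+r$, so that $|r|\le\delta_t$ and $k_t^*r\ge0$. Given $\mathcal F_t$, the summand in (3) has mean
$$\frac{1-\ell_t}{\ell_t}\big[(k_t^*\delta_t+r)^2-r^2\big]-r^2-\sigma_t^2\ \ge\ \lambda(1-\ell_t)(k_t^*)^2-\lambda\ell_t-\sigma_t^2.$$
So (2), (3) and (15) give $\mathbb E\sum_t(1-\ell_t)(k_t^*)^2\lesssim R$.

Let $P_t$ be the distribution on $\mathbb Z$ with $P_t(k)\propto T^{-2(1-\ell_t)k^2}$. If $\ell_t\le1/2$, its normalizing sum is at most $1+4/T$. Otherwise, comparison with an integral bounds the sum by $3(1-\ell_t)^{-1/2}\le(1-\ell_t)^{-3}$. By (2),
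$$\mathbb E\sum_t-\ln P_t(k_t^*)\lesssim R\log T.\tag{17}$$

**Step 3: aggregation.** The seller maintains a probability distribution on prefixes $(k_1,\dots,k_t)$. In each round he does the following.

1. Extend each prefix according to $P_t$.
2. Multiply each weight by $e^{-|\hat v_t-\bar\mu_t|}$ and normalize. Let $M_t$ be a median forecast.
3. If the round is not a probe, draw a standard exponential variable $E_t$ and post
$$p_t=\big(M_t-10\delta_t(\ln T-E_t)_+\big)_+.$$
Call a prefix *low* if $\hat v_t+\delta_t<p_t$. Multiply the weights of low prefixes by $e^{\chi(1-2a_t)/2}$ and normalize.

We follow the log weight of the true prefix.

Consider operation 2. Let $A$ be the mean of $|\hat v_t-\bar\mu_t|$ before reweighting. Reweighting by a decreasing function of this quantity cannot increase its mean, so $|M_t-\bar\mu_t|\le2A$. The normalizer is at most $1-A/2$. Hence the true log weight changes by at least
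$$\tfrac14|M_t-\bar\mu_t|-|v_t-\bar\mu_t|-\delta_t.$$

Consider operation 3. The low prefixes have mass at most $1/2$, since $p_t\le M_t$. The mean of $1-2a_t$ is $\chi$ if $p_t>v_t$, and $-\chi$ otherwise. Using $e^z\le1+z+z^2$ for $|z|\le1$, the expected log normalizer is at most $\frac38\chi^2\Pr_t(p_t>v_t)$. Here and below we condition on the round not being a probe.

The true prefix is low only if $p_t>v_t$, and it is low whenever $p_t>v_t+2\delta_t$. The exponential distribution gives
$$\Pr\nolimits_t(p_t>v_t+2\delta_t)\ge e^{-1/5}\Pr\nolimits_t(p_t>v_t)-1/T,$$
where the last term accounts for the event $E_t>\ln T$. Since $e^{-1/5}\ge4/5$, the expected change in the true log weight is at least
$$\frac{\chi^2}{40}\Pr\nolimits_t(p_t>v_t)-\frac1T.$$

The true log weight starts at zero and never exceeds zero. Summing the three operations and using (16) and (17), we obtain
$$\mathbb E\sum_t|M_t-\bar\mu_t|+\mathbb E\,\#\{t:I_t=0,\ p_t>v_t\}\lesssim R\log T.$$
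A probe loses at most 1. Any other round loses at most
$$\mathbf 1\{p_t>v_t\}+|v_t-\bar\mu_t|+|\bar\mu_t-M_t|+10\delta_t\ln T.$$
The total expected loss is therefore $O(R\log T)$. ∎

## 8. A guarantee for each fixed preference vector

Lemma 7 holds for every $w$, so it also applies when the buyer's estimate is not a martingale.

**Proposition 10.** Let $(m_t)_{t\le T+1}$ be any adapted estimates with $\|m_t\|^2\le d$ and $v_t=\langle x_t,m_t\rangle\in[0,1]$. Suppose $a_t=\mathbf 1\{p_t\le v_t\}$. Put $\Delta_t=m_{t+1}-m_t$ and $A_t=I+\sum_{s\le t}a_sx_sx_s^\top$. Suppose that for some $S\ge\Gamma$,
$$\mathbb E\sum_t\|\Delta_t\|_{A_t}^2\le S,\qquad \Pr\Big(\sum_t\big\|\mathbb E[\Delta_t\mid\mathcal F_t]\big\|_{A_t}>\sqrt S\Big)\le\frac1T.$$
Then the policy of §4, with $D=1$, $b_t=0$ and $\Gamma$ replaced by $S$, has $\mathrm{Reg}\lesssim S^{2/3}T^{1/3}$.

*Proof.* Lemma 7 remains valid with the larger $\Gamma$. It shows that
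$$G_t(w)=\|w\|^2+S-\sum_{s\le t}\big[\psi_s(\langle x_s,w\rangle)+g_s\big]$$
is nonnegative for all $w$. Now $\beta/\tau\le1$, so (1) gives
$$G_t(w+u)\le G_t(w)+\langle\nabla G_t(w),u\rangle+\|u\|_{A_t}^2.$$
Minimizing over $u$ shows that $\|\nabla G_t\|_{A_t^{-1}}^2\le4G_t$. With $\phi_t=\|\mathbb E[\Delta_t\mid\mathcal F_t]\|_{A_t}/\sqrt S$, it follows that
$$\mathbb E[G_t(m_{t+1})\mid\mathcal F_t]\le e^{\phi_t}G_t(m_t)+\phi_tS+\mathbb E\big[\|\Delta_t\|_{A_t}^2\mid\mathcal F_t\big].$$
For this buyer $r_t\in[0,1]$. Inequality (8) and the other two cases of §4.4 give
$$G_t(m_t)\le G_{t-1}(m_t)-\beta r_t/2048+3\beta h.$$
Combine the last two inequalities, multiply by $\Lambda_t=\exp(-\sum_{s\le t}\phi_s)$, and sum over $t$. Since $\sum_t\Lambda_t\phi_t\le1$, we get $\beta\,\mathbb E\sum_t\Lambda_{t-1}r_t\lesssim S$. Outside an event of probability $1/T$, every $\Lambda_t$ is at least $1/e$. So $\mathrm{Reg}\lesssim S/\beta+1\lesssim S^{2/3}T^{1/3}$. ∎

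To apply this, fix any $\theta$ in the model of [1]. After $n$ purchases, the next purchase changes the buyer's value by $K_n(y_t-v_t)$, where $K_n$ is determined by her past outcomes. The posterior sensitivity lemma of [1] gives $K_n=O(1/(n+1))$. Their posterior concentration lemma and Hoeffding's inequality give $|v_t-\theta|=O(\sqrt{\ln T/(n+1)})$ for all $n\le T$, with probability at least $1-1/T$.

Proposition 10 therefore applies with $S=O(\log^3T)$. It gives $\mathrm{Reg}=O(T^{1/3}\log^2T)$ uniformly in $\theta$, with constants depending on the prior.

The same two estimates hold for a smoothed sample mean of any i.i.d. outcomes in $[0,1]$. This includes the posterior mean under a Dirichlet prior. So the exponent $1/3$ persists for multi-valued outcomes with such priors, for every fixed outcome distribution.
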